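\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\con}{\operatorname{Con}}
\newcommand{\arc}{\operatorname{Arc}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\inn}{^{\mathrm{in}}}
\newcommand{\out}{^{\mathrm{out}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sufcon}{Sufficient Condition}
\newtheorem{claim}{Claim}

\begin{document}

\title{The finite basis property is decidable for finite completely $0$-simple semigroups over abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which finite completely $0$-simple semigroups over abelian groups are finitely based. The answer depends only on the exponent of the group and on the $2\times2$ submatrices of the sandwich matrix, so it can be found in polynomial time. This solves a problem of Mashevitzky, which was open even for the two-element group. The negative half of the classification comes from a new sufficient condition that applies to arbitrary finite semigroups. Its proof combines the method of critical semigroups with a theorem of Borsuk--Ulam type. For the positive half we give explicit bases.
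\end{abstract}

\section{Introduction}

A semigroup is {\em finitely based} (FB) when finitely many of its identities imply all the others, and {\em non-finitely based} (NFB) when this is not so. McKenzie \cite{RM} proved that no algorithm recognizes the finite basis property of finite algebras. The same question for semigroups has motivated much of the work surveyed in \cite{MV}. We consider it for completely $0$-simple semigroups, the building blocks of finite semigroups. The following problem of Mashevitzky is Problem 2.6 in the recent collection \cite{LN}.

\medskip
$\bullet$ Is the set of FB finite completely $0$-simple semigroups over abelian groups, in particular over the two-element group, recursive?
\medskip

We show that it is. Let $G$ be a finite group, and let $P=(p_{\lambda i})$ be a finite $\Lambda\times I$ matrix over $G\cup\{0\}$ with no zero row and no zero column. The {\em Rees matrix semigroup} $M^0(G,P)$ is the set $(I\times G\times\Lambda)\cup\{0\}$ with the multiplication
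\[
(i,g,\lambda)(j,h,\mu)=(i,gp_{\lambda j}h,\mu)\quad\text{if } p_{\lambda j}\ne0,
\]
all other products being $0$. Up to isomorphism, these are exactly the finite completely $0$-simple semigroups \cite{JH}. The 5-element semigroups $A_2$ and $B_2$ correspond to the trivial group and the matrices $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$, respectively.

Several families of these semigroups are known to be FB. This is so when $G$ is trivial (see Lee \cite{EL}, who extended results of Trahtman on $A_2$ and $B_2$). For abelian $G$, the completely simple case goes back to Rasin \cite{VR}, and Brandt semigroups are treated by Volkov \cite{MV2}. Mashevitzky \cite{GM1} dealt with semigroups of matrices of rank at most $1$. On the other hand, he found NFB finite completely $0$-simple semigroups (see \cite{GM2} and the account in \cite{MV}). The main general result in the negative direction is due to Volkov. We write $\var S$ for the semigroup variety that $S$ generates.

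\begin{sufcon}\label{core} \cite{MV1}
Let $S$ be a finite semigroup with $A_2\in\var S$, and let $C$ be the subsemigroup generated by the idempotents of $S$. If some group lies in $\var S$ but not in $\var C$, then $S$ is NFB.
\end{sufcon}

For example, $A_2\times\mathbb Z_p$ is NFB for each prime $p$; its variety is studied in \cite{LV}. However, Sufficient Condition \ref{core} says nothing about semigroups generated by idempotents, such as $M^0(G,P)$ with
\begin{equation}\label{hexagon}
G=\langle g\rangle\ne\{1\},\qquad P=\begin{pmatrix}1&1&0\\0&1&1\\g&0&1\end{pmatrix}.
\end{equation}
The subgroups of $C$ record the products along all closed routes through the non-zero entries of $P$. Our condition involves only the shortest routes. A {\em cross-ratio} of $P$ is an element
\[
p_{\lambda i}\,p_{\mu i}^{-1}\,p_{\mu j}\,p_{\lambda j}^{-1}\in G,
\]
where all four entries are non-zero. It equals $1$ if $\lambda=\mu$ or $i=j$. Let $D(P)$ be the normal subgroup of $G$ generated by the cross-ratios.

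Now let $S$ be any finite semigroup. For each regular $\mathcal J$-class $J$ of $S$, the semigroup $J^0=J\cup\{0\}$, in which products leaving $J$ are set to $0$, is completely $0$-simple. Fix a representation $J^0=M^0(G_J,P_J)$. We associate two numbers with $S$.

\medskip
$\bullet$ $m(S)$ is the least common multiple of the exponents of the groups $G_J$.

$\bullet$ $d(S)$ is the least common multiple of the exponents of the groups $D(P_J)$.
\medskip

Thus $d(S)$ divides $m(S)$. The proof of the next theorem occupies Sections \ref{sec:walks} and \ref{sec:thm}.

\begin{theorem}\label{main}
Let $S$ be a finite semigroup with $A_2\in\var S$. If $d(S)\ne m(S)$, then $S$ is NFB.
\end{theorem}

In Section \ref{sec:class} we show that for a finite completely $0$-simple semigroup over an abelian group this is the only obstruction to a finite basis. The bases needed there are constructed in Section \ref{sec:bases}.

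We frame part of the proof of Theorem \ref{main} in terms taken from the work of Sapir \cite{OS} and of Mikhailova and Sapir \cite{MS} on Lee monoids. Given an equivalence $\tau$ on words, they call $\bf u$ a {\em $\tau$-term} if the identities under consideration cannot take $\bf u$ out of its $\tau$-class. One then looks for a $\tau$-class that is preserved by the identities in few variables but not by all identities. In \cite{MS,OS}, two words are $\tau$-related if they have {\em the same type}, that is, differ only in the exponents of their variables.

Our words are walks in a finely triangulated lens space. Changing an exponent only makes a walk pause at a vertex, so our relation, homotopy of walks, is coarser than that of having the same type. An identity in few variables cannot change the homotopy class of a walk. On the other hand, a fixed semigroup as in Theorem \ref{main} confuses two homotopy classes once the dimension is large. The quotients by our relations are Rees matrix semigroups, so the argument is also an instance of the method of critical semigroups used by Mashevitzky and Volkov (see \cite{MV}). The use of Borsuk--Ulam theorems to restrict maps between graphs goes back to Lov\'asz \cite{LL}.

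\section{FB Rees matrix semigroups over abelian groups form a recursive set}\label{sec:class}

A {\em corner} of $P$ is a $2\times2$ submatrix with exactly one zero entry. If $S=M^0(G,P)$ and $G$ is abelian, then $m(S)$ is the exponent of $G$, and $d(S)$ is the least common multiple of the orders of the cross-ratios of $P$.

\begin{theorem}\label{class}
A finite semigroup $S=M^0(G,P)$ over an abelian group $G$ is FB if and only if at least one of the following holds:

(i) $P$ has no corner;

(ii) the least common multiple of the orders of the cross-ratios of $P$ is equal to the exponent of $G$.

Consequently, one can decide in polynomial time whether $S$ is FB.
\end{theorem}

\begin{proof}
If (i) or (ii) holds, then Theorem \ref{bases} below gives a finite basis. Suppose that both fail. The elements of $S$ whose indices belong to a fixed corner form a subsemigroup together with $0$. Forgetting the group coordinate maps this subsemigroup onto $A_2$. Since $d(S)\ne m(S)$, the semigroup $S$ is NFB by Theorem \ref{main}.

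The proof of the Rees theorem produces $G$ and $P$ from the multiplication table of $S$ in polynomial time. It then remains to inspect the $2\times2$ submatrices of $P$.
\end{proof}

\begin{cor}
Let $G=\{1,-1\}$. Then $M^0(G,P)$ is NFB if and only if $P$ has a corner and every $2\times2$ submatrix of $P$ without zeros has an even number of entries $-1$.
\end{cor}

The matrix \eqref{hexagon} has a corner and has no $2\times2$ submatrix without zeros, so the corresponding semigroup is NFB. More generally, we have the following statement, in which the subgroups need not be abelian.

\begin{cor}
Let $S$ be a finite semigroup with a non-trivial subgroup and with $A_2\in\var S$. If the idempotents of each completely simple subsemigroup of $S$ are closed under multiplication, then $S$ is NFB.
\end{cor}

\begin{proof}
A $2\times2$ submatrix of $P_J$ without zeros defines a completely simple subsemigroup of $S$. The product $(i,p_{\lambda i}^{-1},\lambda)(j,p_{\mu j}^{-1},\mu)$ of two of its idempotents is idempotent only if $p_{\lambda i}p_{\mu i}^{-1}p_{\mu j}p_{\lambda j}^{-1}=1$. Hence $d(S)=1<m(S)$.
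\end{proof}

\section{Identities of Rees matrix semigroups}

Words are written over a countably infinite set $\mathfrak A$ of variables and are non-empty unless stated otherwise. For a word $\bf u$, we denote by $\con({\bf u})$ the set of its variables, and by $\first({\bf u})$ and $\last({\bf u})$ its first and last variable. A subword $xy$ of length two, possibly with $x=y$, is an {\em arc} of $\bf u$. The set of arcs is $\arc({\bf u})$. The numbers of occurrences of $x$ and of $xy$ in $\bf u$ are $|{\bf u}|_x$ and $|{\bf u}|_{xy}$. We write $[\Phi]$ for $1$ if the statement $\Phi$ is true and for $0$ otherwise. Then
\begin{equation}\label{degree}
\sum_y|{\bf u}|_{yx}=|{\bf u}|_x-[x=\first({\bf u})],\qquad
\sum_y|{\bf u}|_{xy}=|{\bf u}|_x-[x=\last({\bf u})].
\end{equation}

Let $\theta(x)=(i_x,g_x,\lambda_x)\in M^0(G,P)$ for each $x\in\con({\bf u})$. Then $\theta({\bf u})\ne0$ if and only if $p_{\lambda_xi_y}\ne0$ for all $xy\in\arc({\bf u})$. If this is the case and $G$ is abelian, then
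\begin{equation}\label{value}
\theta({\bf u})=\Bigl(i_{\first({\bf u})},\ \prod_x g_x^{|{\bf u}|_x}\prod_{xy\in\arc({\bf u})}p_{\lambda_xi_y}^{|{\bf u}|_{xy}},\ \lambda_{\last({\bf u})}\Bigr).
\end{equation}
The two lemmas of this section are standard in substance. We prove them in the form that we need.

\begin{lemma}\label{nec}
Let $G$ be abelian and let $S=M^0(G,P)$ satisfy ${\bf u}\approx{\bf v}$. Then

(i) $\con({\bf u})=\con({\bf v})$, and $|{\bf u}|_x\equiv|{\bf v}|_x\pmod{m(S)}$ for all $x$;

(ii) $\first({\bf u})=\first({\bf v})$ if some row of $P$ has two non-zero entries, and $\last({\bf u})=\last({\bf v})$ if some column does;

(iii) if $P$ has a corner, then $\bf u$ and $\bf v$ have the same first variable, the same last variable and the same arcs;

(iv) $|{\bf u}|_{xy}\equiv|{\bf v}|_{xy}\pmod{d(S)}$ for all $x,y$.
\end{lemma}

\begin{proof}
Part (i) holds because $S$ contains a two-element semilattice and a copy of $G$. If $p_{\lambda i},p_{\lambda j}\ne0$ and $i\ne j$, then $(i,p_{\lambda i}^{-1},\lambda)$ and $(j,p_{\lambda j}^{-1},\lambda)$ form a left zero semigroup. This and its dual give (ii).

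Fix variables $x,y$, rows $\lambda\ne\mu$ and columns $i\ne j$. Put $\theta(z)=(i_z,1,\lambda_z)$, where $\lambda_x=\lambda$, $i_y=i$, and all the other $\lambda_z$ and $i_z$ are $\mu$ and $j$, respectively. If these rows and columns form a corner with $p_{\lambda i}=0$, then $\theta({\bf w})=0$ exactly when $xy\in\arc({\bf w})$. Together with (ii), this proves (iii).

If they form a submatrix without zeros, with cross-ratio $c$, then the group coordinate of $\theta({\bf w})$ is
\[
p_{\mu j}^{\,|{\bf w}|-1}\,(p_{\lambda j}p_{\mu j}^{-1})^{|{\bf w}|_x-[x=\last({\bf w})]}\,(p_{\mu i}p_{\mu j}^{-1})^{|{\bf w}|_y-[y=\first({\bf w})]}\,c^{\,|{\bf w}|_{xy}},
\]
where $|{\bf w}|$ is the length of $\bf w$. By (i) and (ii), the first three factors are the same for $\bf u$ and $\bf v$. So the order of $c$ divides $|{\bf u}|_{xy}-|{\bf v}|_{xy}$, and (iv) follows.
\end{proof}

Let $\Gamma({\bf u})$ be the bipartite graph with vertices $x\inn$ and $x\out$ for each $x\in\con({\bf u})$, and with an edge joining $x\out$ to $y\inn$ for each $xy\in\arc({\bf u})$. We say that a variable $t$ {\em cuts} $\bf u$ if ${\bf u}={\bf a}t{\bf b}$, where $\bf a$ and $\bf b$ may be empty and the sets $\con({\bf a})$, $\{t\}$, $\con({\bf b})$ are pairwise disjoint.

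\begin{lemma}\label{brandt}
Let $B_2$ satisfy ${\bf u}\approx{\bf v}$. Then

(i) the components of $\Gamma({\bf u})$ and $\Gamma({\bf v})$ have the same vertex sets, $\first({\bf u})\inn$ is in the same component as $\first({\bf v})\inn$, and $\last({\bf u})\out$ is in the same component as $\last({\bf v})\out$;

(ii) if $t$ cuts ${\bf u}={\bf a}t{\bf b}$, then ${\bf v}={\bf a'}t{\bf b'}$ with $\con({\bf a'})=\con({\bf a})$ and $\con({\bf b'})=\con({\bf b})$.
\end{lemma}

\begin{proof}
By Lemma \ref{nec}, $\con({\bf u})=\con({\bf v})$. We write the non-zero elements of $B_2$ as pairs $(\alpha,\beta)\in\{0,1\}^2$.

(i) For a component $C$ of $\Gamma({\bf u})$, put $\theta(x)=([x\inn\in C],[x\out\in C])$. Then $\theta({\bf v})=\theta({\bf u})\ne0$. Hence no edge of $\Gamma({\bf v})$ leaves $C$, and comparing the coordinates gives the assertions about the first and last variables. The same applies with $\bf u$ and $\bf v$ interchanged.

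(ii) Send $\con({\bf a})$ to $(0,0)$, $t$ to $(0,1)$ and $\con({\bf b})$ to $(1,1)$. The value of $\bf v$ must be $(0,1)$, which forces the stated form.
\end{proof}

\section{Properties of walks in a lens space}\label{sec:walks}

Throughout this section, $q>1$ is a power of a prime $p$, $\zeta=e^{2\pi\sqrt{-1}/q}$ and $N\ge2$. The group $\mathbb Z_q$ acts freely on the unit sphere $\mathbb S^{2N-1}\subset\mathbb C^N$ through multiplication by $\zeta$. The quotient is a {\em lens space}. We use the classical description of its complex $K$-theory.

\begin{fact}\label{K} \cite[Section 2.7]{MA}
Let $L$ be the line bundle $(\mathbb S^{2N-1}\times\mathbb C)/\mathbb Z_q$ over $\mathbb S^{2N-1}/\mathbb Z_q$, where the generator acts by $\zeta$ on both factors. Sending $t$ to the class of $L$ gives a ring isomorphism
\[
\mathbb Z[t]/\bigl(t^q-1,\ (1-t)^N\bigr)\cong K(\mathbb S^{2N-1}/\mathbb Z_q).
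\]
\end{fact}

The following theorem of Borsuk--Ulam type is a known consequence (cf.\ \cite{TB}). We include the short deduction.

\begin{lemma}\label{BU}
Let $F:\mathbb S^{2N-1}\to\mathbb C^M\setminus\{0\}$ be continuous. If $\zeta^j\ne1$ and $F(\zeta v)=\zeta^jF(v)$ for all $v$, then $N<qM$.
\end{lemma}

\begin{proof}
We may take $0<j<q$. The map $F$ defines a nowhere vanishing section of the sum of $M$ copies of $L^{\otimes j}$. This bundle therefore has a trivial line summand, so the alternating sum of its exterior powers is zero in $K$-theory. That sum is $(1-t^j)^M$. Putting $t=\zeta$ in Fact \ref{K}, we see that $(1-\zeta)^N$ divides $(1-\zeta^j)^M$ in $\mathbb Z[\zeta]$.

The norm of $1-\zeta$ is $p$. The norm of $1-\zeta^j$ is a non-zero integer and is a product of fewer than $q$ numbers of modulus at most $2$. Hence $2^N\le p^N<2^{qM}$.
\end{proof}

In each of the $N$ coordinate lines of $\mathbb C^N$ take the regular polygon whose vertices are the roots of unity of degree $2q$. Let $\Omega$ be the boundary of the convex hull of these polygons. It is a simplicial complex, namely the join of the boundaries of the polygons, and multiplication by $\zeta$ permutes its simplices. Radial projection identifies $\Omega$ with $\mathbb S^{2N-1}$ and commutes with $\zeta$. By compactness, there is $\delta>0$ such that $\|\zeta^jv-v\|\ge\delta$ for all $v\in\Omega$ and $0<j<q$.

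Fix $n\ge1$. Let $\Omega_n$ be an iterated barycentric subdivision of $\Omega$ in which all edges are shorter than $\delta/2n$. Call two vertices of $\Omega_n$ {\em close} if they are equal or joined by an edge. An {\em edge path} is a sequence of vertices in which consecutive vertices are close. The construction gives the following properties.

\medskip
$\bullet$ (P1) $\Omega_n$ is connected and simply connected, and $\zeta$ permutes its simplices.

$\bullet$ (P2) No edge path with at most $2n$ steps joins two distinct vertices of one $\mathbb Z_q$-orbit.
\medskip

Let $X_n$ be the set of orbits of vertices of $\Omega_n$. We regard it as a finite set of variables and choose a vertex $\tilde x$ in each orbit $x$. Two variables $x,y\in X_n$ are {\em neighbours} if $\tilde x$ is close to $\zeta^j\tilde y$ for some $j\in\mathbb Z_q$. By (P2), this $j$ is unique, and we denote it by $\gamma(x,y)$. The neighbour relation is reflexive and symmetric, with $\gamma(x,x)=0$ and $\gamma(y,x)=-\gamma(x,y)$.

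A word ${\bf w}=y_0y_1\dots y_s$ over $X_n$ is a {\em walk} if consecutive variables in it are neighbours. Its {\em weight} is
\[
\gamma({\bf w})=\gamma(y_0,y_1)+\dots+\gamma(y_{s-1},y_s)\in\mathbb Z_q.
\]
Such a walk lifts to a unique edge path starting at $\tilde y_0$, and this path ends at $\zeta^{\gamma({\bf w})}\tilde y_s$. Since $\Omega_n$ is connected, we obtain one more property.

\medskip
$\bullet$ (P3) For all $x,y\in X_n$ and $j\in\mathbb Z_q$ there is a walk from $x$ to $y$ of weight $j$.
\medskip

For ${\bf u},{\bf v}\in X_n^+$, write ${\bf u}\mathrel{\tau_n}{\bf v}$ if neither word is a walk, or if both are walks with the same first variable, the same last variable and the same weight. This relation is a congruence on $X_n^+$, and words of the same type are $\tau_n$-related.

\begin{lemma}\label{local}
If $Y\subseteq X_n$ and $|Y|\le2n$, then there is a map $\psi:Y\to\mathbb Z_q$ such that $\gamma(x,y)=\psi(y)-\psi(x)$ for all neighbours $x,y\in Y$.
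\end{lemma}

\begin{proof}
Choose a spanning forest of the neighbour graph on $Y$, and define $\psi$ so that the equality holds on its edges. Any other edge forms, together with a path in the forest, a closed walk with at most $2n$ steps. This walk has weight $0$ by (P2). So the equality holds on that edge too.
\end{proof}

The next lemma says that walks behave as $\tau_n$-terms with respect to identities in at most $n$ variables.

\begin{lemma}\label{tau}
Let ${\bf u}\approx{\bf v}$ be an identity in at most $n$ variables that holds in $A_2$ and in $\mathbb Z_q$. Then $\Theta({\bf u})\mathrel{\tau_n}\Theta({\bf v})$ for every substitution $\Theta:\mathfrak A\to X_n^+$.
\end{lemma}

\begin{proof}
By symmetry, we may assume that $\Theta({\bf u})$ is a walk. By Lemma \ref{nec}(iii) for $A_2$, the words $\bf u$ and $\bf v$ have the same first variable, last variable and arcs. Hence $\Theta({\bf v})$ is a walk with the same ends as $\Theta({\bf u})$.

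For $x\in\con({\bf u})$, let $a_x$ and $b_x$ be the first and the last variable of $\Theta(x)$. Apply Lemma \ref{local} to the set of all $a_x$ and $b_x$. For ${\bf w}\in\{{\bf u},{\bf v}\}$, using \eqref{degree}, we get
\begin{align*}
\gamma(\Theta({\bf w}))&=\sum_x|{\bf w}|_x\,\gamma(\Theta(x))+\sum_{x,y}|{\bf w}|_{xy}\bigl(\psi(a_y)-\psi(b_x)\bigr)\\
&=\sum_x|{\bf w}|_x\bigl(\gamma(\Theta(x))+\psi(a_x)-\psi(b_x)\bigr)-\psi(a_{\first({\bf w})})+\psi(b_{\last({\bf w})}).
\end{align*}
Since the identity holds in $\mathbb Z_q$, we have $|{\bf u}|_x\equiv|{\bf v}|_x\pmod q$ for all $x$. So the two weights are equal.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:thm}

Let $S$ be as in Theorem \ref{main}, and put $d=d(S)$. Choose a prime power $q$ that divides $m(S)$ but not $d$. Then $S$ has a cyclic subgroup of order $q$. Let $k$ be a positive multiple of $q$ such that $s^k$ is idempotent for all $s\in S$. We use the construction of Section \ref{sec:walks} with this $q$, with $N=q|S|$ and with an arbitrary $n\ge1$.

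\begin{lemma}\label{generic}
There is a walk $\bf W$ such that, for each homomorphism $\theta:X_n^+\to S$, the images of all walks containing $\bf W$ as a subword lie in one $\mathcal J$-class of $S$.
\end{lemma}

\begin{proof}
For each $\theta$, choose a walk ${\bf w}_\theta$ whose image is $\mathcal J$-minimal among the images of walks. There are finitely many $\theta$, so by (P3) some walk $\bf W$ contains every ${\bf w}_\theta$. If a walk $\bf w$ contains $\bf W$, then $\theta({\bf w})\le_{\mathcal J}\theta({\bf w}_\theta)$. By minimality, these two elements are $\mathcal J$-related.
\end{proof}

For each $x\in X_n$, choose a walk ${\bf W}_x$ from $x$ to $x$ that contains $\bf W$, and put ${\bf E}_x={\bf W}_x^k$. This is a walk of weight $k\gamma({\bf W}_x)=0$. By (P3), there is a walk $x_0x_1\dots x_r$ of weight $1$ with $x_r=x_0$. Define
\[
{\bf U}_n={\bf E}_{x_0},\qquad {\bf V}_n=({\bf E}_{x_0}{\bf E}_{x_1}\dots{\bf E}_{x_r})^d.
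\]
These words are walks of weights $0$ and $d$, respectively.

\begin{lemma}\label{holds}
The semigroup $S$ satisfies ${\bf U}_n\approx{\bf V}_n$.
\end{lemma}

\begin{proof}
Fix $\theta:X_n^+\to S$, and let $J$ be the $\mathcal J$-class given by Lemma \ref{generic}. It contains the idempotents $\theta({\bf E}_x)$, so it is regular. It also contains all their products along walks. Thus we may compute these products in $J^0=M^0(G,P)$, where $P$ is a $\Lambda\times I$ matrix.

Let $i_x$ and $\lambda_x$ be the indices of $\theta({\bf E}_x)$, and abbreviate $p_{\lambda_xi_y}$ to $p_{xy}$. Then $p_{xy}\ne0$ for all neighbours $x,y$, and $\theta({\bf E}_x)=(i_x,p_{xx}^{-1},\lambda_x)$. For neighbours $x,y$ put $c(x,y)=p_{xy}p_{yy}^{-1}$, and let
\[
g=c(x_0,x_1)\,c(x_1,x_2)\dots c(x_{r-1},x_r).
\]
Direct multiplication gives
\[
\theta({\bf U}_n)=(i_{x_0},\,p_{x_0x_0}^{-1},\,\lambda_{x_0}),\qquad
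\theta({\bf V}_n)=(i_{x_0},\,p_{x_0x_0}^{-1}g^d,\,\lambda_{x_0}).
\]
The exponent of $D(P)$ divides $d$. So it suffices to show that the image $\bar g$ of $g$ in $H=G/D(P)$ is trivial. For a vertex $v$ of $\Omega_n$ with orbit $x$, put $\lambda_v=\lambda_x$.

\begin{claim}\label{potential}
There is a map $f$ from the vertices of $\Omega_n$ to $H$ such that

(a) $f(\zeta v)=\bar g\,f(v)$ for all $v$;

(b) $f(v)=f(w)$ whenever $v$ and $w$ are close and $\lambda_v=\lambda_w$.
\end{claim}

For close vertices $v,w$ with orbits $x,y$, let $\bar c(v,w)$ be the image of $c(x,y)$ in $H$. Then $\bar c(v,v)=1$ and $\bar c(\zeta v,\zeta w)=\bar c(v,w)$. If $x,y,z$ are pairwise neighbours, then
\[
c(x,y)\,c(y,z)\,c(x,z)^{-1}=p_{xy}\,p_{yy}^{-1}\,p_{yz}\,p_{xz}^{-1},
\]
which is a cross-ratio of $P$. Hence $\bar c(u,v)\bar c(v,w)=\bar c(u,w)$ whenever $u,v,w$ lie in one simplex. It follows that the product of the values of $\bar c$ along an edge path depends only on the homotopy class of the path. By (P1), it depends only on the endpoints. Let $f(v)$ be this product along an edge path from $\tilde x_0$ to $v$.

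The walk $x_0x_1\dots x_r$ lifts to an edge path from $\tilde x_0$ to $\zeta\tilde x_0$ with product $\bar g$. Continuing it by the $\zeta$-translate of a path from $\tilde x_0$ to $v$ proves (a). If $\lambda_x=\lambda_y$, then $p_{xy}=p_{yy}$ and so $c(x,y)=1$. This proves (b) and the claim.

Now suppose that $\bar g\ne1$. By Claim \ref{potential}(a), $\bar g^q=1$. So we can choose $j$ such that $\zeta^j$ has the same order as $\bar g$. Working on each coset $\langle\bar g\rangle h$ separately, define a map $\chi:H\to\mathbb C\setminus\{0\}$ with $\chi(\bar gh)=\zeta^j\chi(h)$ for all $h\in H$. Let $(\varepsilon_\lambda)$ be the standard basis of $\mathbb C^\Lambda$. Put
\[
F(v)=\chi(f(v))\,\varepsilon_{\lambda_v}
\]
for each vertex $v$, and extend $F$ affinely over each simplex of $\Omega_n$. The resulting map $F:\Omega\to\mathbb C^\Lambda$ is continuous. By Claim \ref{potential}(a), it satisfies $F(\zeta v)=\zeta^jF(v)$ for all $v\in\Omega$.

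Every point of $\Omega$ is a combination, with positive coefficients, of the vertices of some simplex. Let $v$ be one of these vertices. By Claim \ref{potential}(b), the $\lambda_v$-coordinate of $F$ at this point is a positive multiple of $\chi(f(v))$. So $F$ has no zeros. Lemma \ref{BU} now gives $N<q|\Lambda|\le q|S|=N$, which is impossible. Therefore $\bar g=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every identity of $S$ holds in $A_2$ and in $\mathbb Z_q$. By Lemma \ref{tau}, the semigroup $T_n=X_n^+/\tau_n$ satisfies all identities of $S$ in at most $n$ variables. The walks ${\bf U}_n$ and ${\bf V}_n$ are not $\tau_n$-related, because $q$ does not divide $d$. So $T_n$ violates the identity ${\bf U}_n\approx{\bf V}_n$, which holds in $S$ by Lemma \ref{holds}. Thus there is no $n$ for which the identities of $S$ in at most $n$ variables form a basis, and $S$ is NFB.
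\end{proof}

\section{Finite bases for the remaining Rees matrix semigroups}\label{sec:bases}

In this section $S=M^0(G,P)$ with $G$ abelian, $m=m(S)$ and $d=d(S)$. Let $\Sigma_m$ consist of the identities
\begin{gather}
xz_1x\approx(xz_1)^{m+1}x,\label{pump}\\
xz_1xz_2x\approx xz_2xz_1x,\qquad xz_1yz_2xz_3y\approx xz_3yz_2xz_1y,\label{swap}
\end{gather}
and all identities obtained from them by deleting some of $z_1,z_2,z_3$. References to \eqref{pump} and \eqref{swap} include these variants. We also need the identities
\begin{gather}
x^{d+2}y^{d+2}\approx x^2(yx)^dy^2,\label{cross}\\
s\,x^2y^2\,t\approx s\,y^2x^2\,t,\label{comm}\\
x\approx x^{m+1}.\label{reg}
\end{gather}
In \eqref{comm}, we delete $s$ if every row of $P$ has only one non-zero entry, and we delete $t$ if every column of $P$ has only one non-zero entry.

\begin{theorem}\label{bases}
(i) If $P$ has a corner and $d=m$, then $\Sigma_m$ is a basis of identities for $S$.

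(ii) If $P$ has no corner, then a basis for $S$ consists of $\Sigma_m$ and \eqref{cross}, together with \eqref{comm} if $d=1$, and with \eqref{reg} if $P$ has no zero entries.
\end{theorem}

We do not claim novelty for Part (i), which is close to the results of \cite{HK,GM1,TW}. Its proof rests on a familiar fact about Euler trails (cf.\ \cite{PP,TW}).

\begin{lemma}\label{euler}
If $\first({\bf u})=\first({\bf v})$ and $|{\bf u}|_{xy}=|{\bf v}|_{xy}$ for all $x,y$, then ${\bf u}\approx{\bf v}$ follows from \eqref{swap}.
\end{lemma}

\begin{proof}
The two words have the same length, and we use induction on it. If their second variables agree, we delete the first variable and apply the induction hypothesis. So suppose that $\bf u$ starts with $xy$ and $\bf v$ starts with $xz$, where $y\ne z$. Since $xz$ occurs in $\bf u$, we have ${\bf u}=x{\bf a}x{\bf b}$, where $\bf b$ starts with $z$ and $\bf a$ may be empty.

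Some variable of $\bf b$ occurs in $x{\bf a}$. Otherwise no arc leads out of $\con({\bf b})$, so $\bf v$ never returns to $x$ and cannot contain $xy$. If $x$ occurs in $\bf b$, we use the replacement
\[
x\,{\bf a}\,x\,{\bf b}_1x\,{\bf b}_2\ \to\ x\,{\bf b}_1x\,{\bf a}\,x\,{\bf b}_2.
\]
If some variable $t$ occurs in both $\bf a$ and $\bf b$, we use
\[
x\,{\bf a}_1t\,{\bf a}_2\,x\,{\bf b}_1t\,{\bf b}_2\ \to\ x\,{\bf b}_1t\,{\bf a}_2\,x\,{\bf a}_1t\,{\bf b}_2.
\]
Here the words ${\bf a}_i,{\bf b}_i$ may be empty. Both replacements are applications of \eqref{swap}. They preserve the number of occurrences of every arc and produce a word starting with $xz$.
\end{proof}

We regard $\arc({\bf w})$ as a directed graph on $\con({\bf w})$. A {\em path of} $\bf w$ is a word all of whose variables and arcs occur in $\bf w$. The following observation will be used twice.

\medskip
$(*)$ If an occurrence of an arc $xy$ in $\bf w$ lies in no subword that begins and ends with the same variable, then it splits $\bf w$ into two parts with no common variable. In this case no path of $\bf w$ leads from $y$ to $x$.

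\begin{lemma}\label{modm}
Suppose that $\bf u$ and $\bf v$ have the same first variable, last variable and arcs, and that $|{\bf u}|_{xy}\equiv|{\bf v}|_{xy}\pmod m$ for all $x,y$. Then ${\bf u}\approx{\bf v}$ follows from $\Sigma_m$.
\end{lemma}

\begin{proof}
Call an arc {\em cyclic} if it lies on a directed cycle, where loops count as cycles. Every other arc occurs exactly once in each word. By $(*)$, an application of \eqref{pump} can increase the number of occurrences of any given cyclic arc, and it preserves the hypotheses. So we may assume that every cyclic arc occurs at least twice in each word.

Let $\nu({\bf w})$ be the vector with coordinates $|{\bf w}|_{xy}$, and let $\kappa$ be the characteristic vector of a simple directed cycle. The vector $\nu({\bf u})-\kappa$ has the same support as $\nu({\bf u})$, and the same difference between in-degree and out-degree at each vertex. By Euler's theorem, it equals $\nu({\bf w})$ for some word $\bf w$ with the same ends as $\bf u$. Insert the cycle into $\bf w$ at one of its vertices. The result can be deduced from $\bf u$ by Lemma \ref{euler}. Applying \eqref{pump} to the inserted cycle gives a word with vector $\nu({\bf u})+m\kappa$. By repeating this, we can add $m$ times any sum of cycles to $\nu({\bf u})$, and likewise to $\nu({\bf v})$.

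The vector $\rho=(\nu({\bf u})-\nu({\bf v}))/m$ is integral, is supported on cyclic arcs, and is balanced at every vertex. Let $\sigma$ be the sum of the characteristic vectors of all simple cycles. For large $\ell$, the balanced vector $\rho+\ell\sigma$ is non-negative, and hence is a sum of cycles. Since
\[
\nu({\bf u})+m\ell\sigma=\nu({\bf v})+m(\rho+\ell\sigma),
\]
Lemma \ref{euler} completes the proof.
\end{proof}

In the next two lemmas $P$ has no corner. Then $S$ satisfies $\Sigma_m$ and \eqref{cross}. Indeed, $\Sigma_m$ holds for every $P$ by \eqref{value}. For \eqref{cross}, let $x$ and $y$ have indices $i,\lambda$ and $j,\mu$. If $p_{\lambda i},p_{\lambda j},p_{\mu j}$ are non-zero, then so is $p_{\mu i}$. So the two sides vanish together, and otherwise they differ by the $d$th power of a cross-ratio, which is $1$.

Call $\bf u$ and $\bf v$ {\em similar} if $B_2$ satisfies ${\bf u}\approx{\bf v}$ and
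\[
|{\bf u}|_x\equiv|{\bf v}|_x\pmod m,\qquad |{\bf u}|_{xy}\equiv|{\bf v}|_{xy}\pmod d\qquad\text{for all }x,y.
\]
The identities $\Sigma_m$ and \eqref{cross} hold in $B_2$ as well as in $S$. So, by Lemma \ref{nec}, they transform each word into a similar one.

A word $\bf w$ is {\em connected} if it has length at least $2$ and its directed graph is strongly connected. A connected word is {\em saturated} if every component of $\Gamma({\bf w})$ is a complete bipartite graph.

\begin{lemma}\label{connected}
(i) Using $\Sigma_m$ and \eqref{cross}, every connected word can be transformed into a saturated word with the same first and last variable.

(ii) If $\bf u$ and $\bf v$ are similar connected words with the same first and last variable, then ${\bf u}\approx{\bf v}$ follows from $\Sigma_m$ and \eqref{cross}.
\end{lemma}

\begin{proof}
Let $\bf w$ be a connected word with arcs $xy$, $zy$ and $zt$, where the variables need not be distinct. Choose paths $\bf a$ from $t$ to $z$ and $\bf b$ from $y$ to $x$. Then ${\bf a}^{d+2}{\bf b}^{d+2}$ is a path of $\bf w$. Choose a word $\bf c$ containing it such that $\last({\bf w})\,{\bf c}$ is a path of $\bf w$ ending with $\last({\bf w})$. By Lemma \ref{modm}, we can pass from $\bf w$ to ${\bf w}{\bf c}^m$. Then we use \eqref{cross} to replace one copy of ${\bf a}^{d+2}{\bf b}^{d+2}$ in ${\bf c}^m$ by ${\bf a}^2({\bf ba})^d{\bf b}^2$. The resulting word $\bf w'$ has the same ends as $\bf w$, and
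\begin{equation}\label{move}
\begin{gathered}
\arc({\bf w'})=\arc({\bf w})\cup\{xt\},\\
\nu({\bf w'})\equiv\nu({\bf w})+d\,(e_{xt}-e_{xy}+e_{zy}-e_{zt})\pmod m.
\end{gathered}
\end{equation}
Here $\nu$ is as in the previous proof, and $e_{xy}$ is the unit vector of the arc $xy$.

(i) This move joins the ends of a path of length three in $\Gamma({\bf w})$. Repeating it makes every component complete bipartite.

(ii) We may assume that both words are saturated. By Lemma \ref{brandt}(i), they then have the same arcs. Put $\rho_{xt}=(|{\bf v}|_{xt}-|{\bf u}|_{xt})/d$. By \eqref{degree}, all row sums and column sums of the integer matrix $\rho$ are divisible by $m/d$.

Fix a component of $\Gamma({\bf u})$ and an arc $zy$ in it. With $xt$ running over the arcs of this component, we get
\[
\sum_{xt}\rho_{xt}\,(e_{xt}-e_{xy}+e_{zy}-e_{zt})\equiv\sum_{xt}\rho_{xt}\,e_{xt}\pmod{m/d}.
\]
For each such $xt$, apply the move \eqref{move} a number of times that is congruent to $\rho_{xt}$ modulo $m/d$. After doing this in every component, we have transformed $\bf u$ into a word $\bf u'$ with the same ends and arcs, and with $\nu({\bf u'})\equiv\nu({\bf v})\pmod m$. Now Lemma \ref{modm} applies.
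\end{proof}

\begin{lemma}\label{reduced}
Using $\Sigma_m$ and \eqref{cross}, every word can be transformed into a word ${\bf u}_0t_1{\bf u}_1\dots t_r{\bf u}_r$, where $r\ge0$, the $t_i$ are variables, each ${\bf u}_i$ is empty or connected, and no two of these factors have a common variable.
\end{lemma}

\begin{proof}
Split the word at every position where the parts to the left and to the right have no common variable. By $(*)$, each piece is a single variable or is connected. It remains to merge two adjacent connected pieces ${\bf w}_1{\bf w}_2$ into one.

Choose a word $\bf a$ such that $\last({\bf w}_1)\,{\bf a}$ is a closed path of ${\bf w}_1$, and a word $\bf b$ such that ${\bf b}\first({\bf w}_2)$ is a closed path of ${\bf w}_2$. By Lemma \ref{modm}, we can pass to ${\bf w}_1{\bf a}^{3m}{\bf b}^{3m}{\bf w}_2$. Since $3m\ge d+2$, we can apply \eqref{cross} in the middle. This creates an arc from $\con({\bf w}_2)$ to $\con({\bf w}_1)$, so the result is connected.
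\end{proof}

\begin{proof}[Proof of Theorem \ref{bases}]
Since $S$ satisfies $\Sigma_m$, Part (i) follows from Lemma \ref{nec}(iii),(iv) and Lemma \ref{modm}.

Now suppose that $P$ has no corner. We have already checked \eqref{cross}, and \eqref{reg} is clear if $P$ has no zeros. To check \eqref{comm}, note that two rows of $P$ with a non-zero entry in a common column have the same zero pattern. So, up to the order of rows and columns, $P$ is block diagonal with no zeros inside the blocks. If $d=1$, we can rescale the rows and columns so that all non-zero entries are $1$; this does not change $S$ up to isomorphism. Then $x^2y^2$ and $y^2x^2$ are both zero unless all indices of $x$ and $y$ belong to one block. In that case their values are $(i_x,g,\lambda_y)$ and $(i_y,g,\lambda_x)$ for the same $g$. Multiplication by $s$ on the left removes the difference between $i_x$ and $i_y$, and $i_x=i_y$ if each row has only one non-zero entry. The dual statement holds for $t$. Thus all the listed identities hold in $S$.

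Conversely, let $S$ satisfy ${\bf u}\approx{\bf v}$. First we reduce to the case where $\bf u$ and $\bf v$ are similar. By Lemma \ref{nec}, only the condition involving $B_2$ needs attention.

{\bf Case 1:} $P$ has a zero entry.

Then $P$ has at least two blocks, so $B_2\in\var S$.

{\bf Case 2:} $P$ has no zero entry.

Using \eqref{reg}, replace each of the two words by its $(m+1)$st power, and then replace each variable $x$ by $x^{m+1}$. The graphs $\Gamma({\bf u})$ and $\Gamma({\bf v})$ become connected. Each word now has a non-zero value in $B_2$ exactly when all its variables are sent to the same non-zero idempotent. Since $\con({\bf u})=\con({\bf v})$, the identity holds in $B_2$.

\medskip
So let $\bf u$ and $\bf v$ be similar, and bring them to the form given in Lemma \ref{reduced}. The variables that cut a word of this form are exactly the $t_i$. By Lemma \ref{brandt}(ii),
\[
{\bf u}={\bf u}_0t_1{\bf u}_1\dots t_r{\bf u}_r,\qquad {\bf v}={\bf v}_0t_1{\bf v}_1\dots t_r{\bf v}_r,\qquad \con({\bf u}_i)=\con({\bf v}_i).
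\]
Each non-empty ${\bf u}_i$ is similar to ${\bf v}_i$. Indeed, the congruences are inherited from $\bf u$ and $\bf v$. Suppose that ${\bf u}_i$ takes a non-zero value $(\alpha,\beta)$ in $B_2$. Send all variables to its left to $(\alpha,\alpha)$ and all variables to its right to $(\beta,\beta)$. Then $\bf u$ takes the value $(\alpha,\beta)$, hence so does $\bf v$, and hence so does ${\bf v}_i$. By symmetry, $B_2$ satisfies ${\bf u}_i\approx{\bf v}_i$.

In view of Lemma \ref{connected}(ii), it remains to make the ends of each non-empty ${\bf u}_i$ agree with those of ${\bf v}_i$. If $d>1$, they agree already, as we see by reading \eqref{degree} modulo $d$.

Let $d=1$. By Lemma \ref{connected}(i), we may assume that ${\bf u}_i$ is saturated. Suppose that $x=\first({\bf u}_i)$ differs from $y=\first({\bf v}_i)$. By Lemma \ref{brandt}(i), $x\inn$ and $y\inn$ lie in one component of $\Gamma({\bf u}_i)$. So $zx$ and $zy$ are arcs of ${\bf u}_i$ for some $z$. Choose paths $\bf a$ from $x$ to $z$ and $\bf b$ from $y$ to $z$ in ${\bf u}_i$. Inside $\bf u$ we make the replacements
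\[
{\bf u}_i\ \to\ {\bf a}^{2m}{\bf b}^{2m}{\bf u}_i\ \to\ {\bf b}^{2m}{\bf a}^{2m}{\bf u}_i.
\]
The first is allowed by Lemma \ref{modm}. The second is an application of \eqref{comm}. If $i>0$, we substitute $t_i$ for $s$. If $i=0$, then $\first({\bf u})\ne\first({\bf v})$, so $s$ is absent from \eqref{comm} by Lemma \ref{nec}(ii).

The new factor is saturated, starts with $y$ and has the same last variable as ${\bf u}_i$. It is similar to ${\bf u}_i$, because $d=1$ and $B_2$ satisfies $x^2y^2\approx y^2x^2$. The last variable is corrected dually. Now Lemma \ref{connected}(ii) transforms each factor into ${\bf v}_i$, and therefore ${\bf u}\approx{\bf v}$ follows from the listed identities.
\end{proof}

\begin{thebibliography}{99}

\bibitem{MA} M. F. Atiyah, {\em K-Theory}, Benjamin, New York, 1967.

\bibitem{TB} T. Bartsch, On the genus of representation spheres, {\em Comment. Math. Helv.} 65 (1990).

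\bibitem{LN} S. Bershadsky, S. Kublanovsky, G. Mashevitzky, The Lyapin's notebook: a collection of unsolved problems in Semigroup Theory, arXiv:2604.04763 (2026).

\bibitem{HK} T. E. Hall, S. I. Kublanovskii, S. Margolis, M. V. Sapir, P. G. Trotter, Algorithmic problems for finite groups and finite $0$-simple semigroups, {\em J. Pure Appl. Algebra} 119 (1997).

\bibitem{JH} J. M. Howie, {\em Fundamentals of Semigroup Theory}, Oxford University Press, 1995.

\bibitem{EL} E. W. H. Lee, Combinatorial Rees--Sushkevich varieties are finitely based, {\em Internat. J. Algebra Comput.} 18 (2008).

\bibitem{LV} E. W. H. Lee, M. V. Volkov, Limit varieties generated by completely $0$-simple semigroups, {\em Internat. J. Algebra Comput.} 21 (2011).

\bibitem{LL} L. Lov\'asz, Kneser's conjecture, chromatic number, and homotopy, {\em J. Combin. Theory Ser. A} 25 (1978).

\bibitem{GM1} G. Mashevitzky, Matrix rank 1 semigroup identities, {\em Comm. Algebra} 22 (1994).

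\bibitem{GM2} G. Mashevitzky, On the finite basis problem for completely $0$-simple semigroup identities, {\em Semigroup Forum} 59 (1999).

\bibitem{RM} R. McKenzie, Tarski's finite basis problem is undecidable, {\em Internat. J. Algebra Comput.} 6 (1996).

\bibitem{MS} I. A. Mikhailova, O. B. Sapir, Lee monoid $L_4^1$ is non-finitely based, {\em Algebra Universalis} 79 (2018).

\bibitem{PP} P. A. Pevzner, DNA physical mapping and alternating Eulerian cycles in colored graphs, {\em Algorithmica} 13 (1995).

\bibitem{VR} V. V. Rasin, On the lattice of varieties of completely simple semigroups, {\em Semigroup Forum} 17 (1979).

\bibitem{OS} O. B. Sapir, Lee monoids are nonfinitely based while the sets of their isoterms are finitely based, {\em Bull. Aust. Math. Soc.} 97 (2018).

\bibitem{TW} D. Th\'erien, A. Weiss, Graph congruences and wreath products, {\em J. Pure Appl. Algebra} 36 (1985).

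\bibitem{MV1} M. V. Volkov, The finite basis question for varieties of semigroups, {\em Math. Notes} 45 (1989).

\bibitem{MV} M. V. Volkov, The finite basis problem for finite semigroups, {\em Sci. Math. Jpn.} 53 (2001).

\bibitem{MV2} M. V. Volkov, Identities in Brandt semigroups, revisited, {\em Ural Math. J.} 5 (2019).

\end{thebibliography}

\end{document}
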